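\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\FZ}{\mathfrak{Z}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\bt}{\boxtimes}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\End}{End}
\newcommand{\mtc}{\mathcal{MT}\mathrm{en}_k^{\mathrm{ind}}}
\newcommand{\bmtc}{\mathcal{BT}\mathrm{en}_k}
\newcommand{\mfus}{\mathcal{MF}\mathrm{us}_k^{\mathrm{ind}}}
\newcommand{\bfus}{\mathcal{BF}\mathrm{us}_k^{\mathrm{cl}}}

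\newtheorem*{main}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A short proof that the center functor is fully faithful}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kong and Zheng showed that the Drinfeld center is a symmetric monoidal functor on indecomposable multi-tensor categories and their bimodules, and that in characteristic zero it is fully faithful on multi-fusion categories. We give a short proof of both statements. The main observation is that a nonzero rigid monoidal bimodule $\CX$ is closed exactly when the center functor, applied to the underlying bimodule of $\CX$, returns $\CX\bt\CX^\rev$. This allows us to deduce fullness from functoriality.
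\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A nonzero finite-dimensional algebra $A$ over a field $k$ is central simple if and only if the map $A\otimes A^\op\to\End_k(A)$ is bijective. The second condition is often easier to use. For instance, it is visibly stable under tensor products. In this paper, we use a categorical form of this condition to reprove the main theorem of Kong and Zheng \cite{kz}, which describes the boundary-bulk relation of 2+1D topological orders with gapped boundaries.

Let $k$ be algebraically closed. The theorem concerns the following four categories. In each of them, morphisms are taken up to equivalence and are composed by relative tensor product. The terms are explained in Section \ref{sec:prelim}.
\begin{center}
\small
\begin{tabular}{|c||c|c|}
\hline
 & objects & morphisms \\
\hline
$\mtc$ & indecomposable multi-tensor categories & finite bimodules \\
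\hline
$\bmtc$ & braided tensor categories & monoidal bimodules \\
\hline
$\mfus$ & indecomposable multi-fusion categories & nonzero semisimple bimodules \\
\hline
$\bfus$ & nondegenerate braided fusion categories & closed multi-fusion bimodules \\
\hline
\end{tabular}
\end{center}

\begin{main}[{\cite[Theorems 3.1.8, 3.3.6 and 3.3.7]{kz}}]
There is a symmetric monoidal functor $\FZ:\mtc\to\bmtc$ that sends $\CC$ to its Drinfeld center and a $\CC$-$\CD$-bimodule $\CM$ to the category $\End_{\CC|\CD}(\CM)$ of bimodule endofunctors. If $k$ has characteristic zero, then $\mfus$ and $\bfus$ are subcategories of its source and target, and $\FZ$ maps $\mfus$ fully faithfully into $\bfus$.
\end{main}

Our proof has three steps.

(1) One application of Morita theory gives the composition formula
$$
\End_{\CC|\CD}(\CM)\bt_{\FZ(\CD)}\End_{\CD|\CE}(\CN)\simeq\End_{\CC|\CE}(\CM\bt_\CD\CN),
$$
that is, the functoriality of $\FZ$ (Section \ref{sec:fun}).

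(2) We apply this formula a second time, now to morphisms of the \emph{target} category. Write $\CX^e=\CX\bt\CX^\rev$. A nonzero rigid monoidal $\CA$-$\CB$-bimodule $\CX$ is closed if and only if two-sided multiplication $\CX^e\to\End_{\CA|\CB}(\CX)$ is an equivalence. So for a composite $\CP=\CX\bt_\CB\CY$ of closed bimodules over a nondegenerate $\CB$,
$$
\CP^e\simeq\CX^e\bt_{\CB^e}\CY^e\simeq\End_{\CA|\CB}(\CX)\bt_{\FZ(\CB)}\End_{\CB|\CC}(\CY)\simeq\End_{\CA|\CC}(\CP)
$$
(Section \ref{sec:closed}). This is why closed bimodules compose.

(3) When $\CA$ and $\CC$ are trivial, the same equivalence says that the simple objects of $\CP$ multiply like matrix units. A column of this matrix is the module needed for fullness. Faithfulness follows by counting indecomposable summands (Section \ref{sec:ff}).

Apart from elementary facts and the Barr--Beck theorem, we quote two results. One is the realization of module categories and their tensor products by algebras (Theorem \ref{thm:dss}). The other is the semisimplicity of categories of module functors (Theorem \ref{thm:eno}). Both are already needed to define composition in the four categories above.

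From \cite{kz} we keep the reduction to one-sided modules and the idea of recovering a module over $\CC$ from the category $\CC\bt_{\FZ(\CC)}\CE$. We do not need the calculations there with internal homs, the canonical algebra and double-dual twists, nor the rigidity criterion via r-categories, nor the alternative description of monoidal functors \cite[Theorem 3.2.3]{kz}. The proof in \cite{kz} also quotes the double centralizer theorem, the Morita invariance of the center, the nondegeneracy of the center and the surjectivity of the forgetful functor $\FZ(\CC)\to\CC$. Here the first three are proved along the way, and the last is not used.

There are two other approaches. For indecomposable modules and invertible bimodules over fusion categories, the bijection on morphisms goes back to \cite{eno2011,eno2010,dmno}. It is obtained there from Lagrangian algebras and Frobenius--Perron dimensions, and Shimizu and Yadav \cite{sy} have extended that method to finite tensor categories. We use neither tool. In \cite{kz2}, Kong and Zheng give a short argument for the functoriality of the center of multi-fusion $n$-categories, by delooping. It is Morita-theoretic, like our step (1), but it covers only the semisimple case and is presented at a physical level of rigor. The sources of individual arguments are recorded in remarks below.

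\section{Preliminaries}\label{sec:prelim}

The field $k$ is algebraically closed, and $\bk$ is the category of finite-dimensional vector spaces. All linear categories, including module categories, are \emph{finite}, i.e.\ equivalent to the category of finite-dimensional modules over a finite-dimensional $k$-algebra. Functors, tensor products and actions are $k$-linear and right exact in each variable. We write tensor products and actions by juxtaposition and suppress associators.

For a monoidal category $\CA$, let $\CA^\rev$ be $\CA$ with the reversed product, and put $\CA^e=\CA\bt\CA^\rev$. Categories of left module functors, right module functors and bimodule functors are denoted by $\Fun_\CA$, $\Fun_{\CB^\rev}$ and $\Fun_{\CA|\CB}$. We abbreviate $\Fun(\CM,\CM)$ to $\End(\CM)$, with the same subscripts.

\subsection{Multi-tensor categories}

By a \emph{multi-tensor category} we mean a finite monoidal category in which all objects have left and right duals. It is called \emph{multi-fusion} if it is semisimple. The prefix ``multi'' is dropped when the unit is simple. \emph{Indecomposable} means nonzero and not a nontrivial direct sum of multi-tensor categories. The left dual of $a$ is written $a^L$, with unit $\one\to aa^L$ and counit $a^La\to\one$.

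We use two elementary facts from \cite[Sections 4.3 and 4.6]{egno}. First, $\one=\bigoplus_ie_i$, where the $e_i$ are simple and self-dual, $e_ie_i\simeq e_i$, and $e_ie_j=0$ for $i\ne j$. Second, a Deligne product of multi-tensor categories is multi-tensor.

\begin{lem}\label{lem:prime}
A nonzero multi-tensor category $\CA$ is indecomposable if and only if $e_i\CA e_j\neq0$ for all $i,j$. In this case there is an object $G\in\CA$ such that $aGx\neq0$ for every nonzero $a\in\CA$ and every nonzero object $x$ of a left $\CA$-module.
\end{lem}

\begin{proof}
If $0\ne a\in\CA e_j$, then the counit $a^La\to\one$ has image $e_j$, so $e_jx$ is a quotient of $a^Lax$. Hence, for any $a$ and $x$,
\begin{equation}\label{eq:nonzero}
ae_j\ne0\ \text{ and }\ e_jx\ne0\quad\Longrightarrow\quad ax\ne0.
\end{equation}
Thus the relation $e_i\CA e_j\ne0$ is transitive. It is reflexive, and it is symmetric by duality. Its classes give the indecomposable summands of $\CA$, which proves the first claim. For the second, choose $G$ with all $e_iGe_j\ne0$ and apply \eqref{eq:nonzero} twice.
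\end{proof}

In particular, a Deligne product of indecomposable multi-tensor categories is indecomposable.

\subsection{Tensor product of module categories}

Let $R,S$ be algebras in a multi-tensor category $\CA$. We write ${}_R\CX$ for the category of left $R$-modules in a left $\CA$-module $\CX$, and $\CY_S$ for that of right $S$-modules in a right $\CA$-module $\CY$. The tensor product $\CY\bt_\CA\CX$ is the target of the universal functor $F$ on $\CY\times\CX$ with a \emph{balancing}, that is, a natural isomorphism $F(ya,x)\simeq F(y,ax)$ that is unital and multiplicative in $a$.

\begin{thm}[{\cite[Corollary 7.10.5]{egno}, \cite{dss}}]\label{thm:dss}
Let $\CA$ be a multi-tensor category. Every left $\CA$-module is equivalent to some $\CA_S$, and every right $\CA$-module to some ${}_R\CA$. The category ${}_R\CA_S$ of bimodules is finite, and the product of $\CA$ induces an equivalence ${}_R\CA\bt_\CA\CA_S\simeq{}_R\CA_S$.
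\end{thm}

For every left $\CA$-module $\CX$ we therefore have
\begin{equation}\label{eq:ew}
{}_R\CA\bt_\CA\CX\simeq{}_R\CX\simeq\Fun_\CA(\CA_R,\CX).
\end{equation}
The first equivalence is $v\bt_\CA x\mapsto vx$. The second is $y\mapsto-\otimes_Ry$. Its inverse is $f\mapsto f(R)$, because $f$ preserves the coequalizer $m\otimes_RR\simeq m$.

\begin{lem}\label{lem:proj}
Let $\CA,\CB$ be multi-tensor categories. For modules ${}_\CA\CM$, ${}_\CA\CN_\CB$ and ${}_\CB\CY$, the functor
$$
\Fun_\CA(\CM,\CN)\bt_\CB\CY\to\Fun_\CA(\CM,\CN\bt_\CB\CY),\qquad f\bt_\CB y\mapsto f(-)\bt_\CB y,
$$
is an equivalence. The same holds with left and right exchanged.
\end{lem}

\begin{proof}
Write $\CM=\CA_R$ and $\CY=\CB_S$. By \eqref{eq:ew} and its mirror image, the functor becomes the identification $({}_R\CN)_S={}_R(\CN_S)$.
\end{proof}

\begin{prop}\label{prop:morita}
Let $\CA,\CB$ be multi-tensor categories with $\CA$ indecomposable. Let $\CM$ be a nonzero $\CA$-$\CB$-bimodule such that $\CB^\rev\to\End_\CA(\CM)$ is an equivalence. Then:
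\begin{enumerate}
\item the evaluation $\CM\bt_\CB\Fun_\CA(\CM,\CX)\to\CX$ is an equivalence for every left $\CA$-module $\CX$;
\item the functor $\CA\to\End_{\CB^\rev}(\CM)$ is an equivalence.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Write $\CM=\CA_S$. By \eqref{eq:ew} we may take $\CB={}_S\CA_S$ and $\Fun_\CA(\CM,\CX)={}_S\CX$, and the evaluation is then $\otimes_S$. Put $V=SG$, with $G$ as in Lemma \ref{lem:prime}, and let $T$ be the algebra $VV^L$. The endofunctor $x\mapsto Vx$ of $\CX$ has the left adjoint $x\mapsto V^Lx$, is exact, and kills no nonzero object. By the Barr--Beck theorem it gives an equivalence
\begin{equation}\label{eq:bb}
\CX\simeq{}_T\CX,\qquad x\mapsto Vx.
\end{equation}
The left action of $S$ on $V$ is an algebra map $S\to T$. So $T$ is also an algebra in $\CB$, and ${}_T({}_S\CX)={}_T\CX$. For $\CX=\CM$, \eqref{eq:bb} is an equivalence of right $\CB$-modules $\CM\simeq{}_T\CA_S={}_T\CB$. Using \eqref{eq:ew} over $\CB$, we get
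$$
\CM\bt_\CB{}_S\CX\simeq{}_T\CB\bt_\CB{}_S\CX\simeq{}_T\CX,\qquad m\bt_\CB y\mapsto V(m\otimes_Sy).
$$
This equivalence is the evaluation followed by \eqref{eq:bb}, so the evaluation is an equivalence.

(2) Put $\CM^\vee=\Fun_\CA(\CM,\CA)$. Part (1) and Lemma \ref{lem:proj} give bimodule equivalences $\CM\bt_\CB\CM^\vee\simeq\CA$ and $\CM^\vee\bt_\CA\CM\simeq\CB$. Hence $-\bt_\CA\CM$ is an equivalence from the 2-category of right $\CA$-modules to that of right $\CB$-modules. In particular, it identifies $\CA=\End_{\CA^\rev}(\CA)$ with $\End_{\CB^\rev}(\CM)$.
\end{proof}

\begin{rem}
Lemma \ref{lem:proj} is \cite[Lemma 3.1.3]{kz}. Proposition \ref{prop:morita} is a form of the Morita theorem of Etingof and Ostrik \cite[Theorems 3.27 and 3.31]{eo}, and the use of an algebra $VV^L$ follows their proof of the double centralizer theorem.
\end{rem}

\subsection{The center of a bimodule}\label{sec:center}

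Let $\CA$ be a multi-tensor category and $\CX$ an $\CA$-$\CA$-bimodule. The \emph{center} $\FZ_\CA(\CX)$ consists of objects $x\in\CX$ with a half-braiding, i.e.\ a natural isomorphism $\beta_{x,a}:xa\to ax$ that is multiplicative in $a\in\CA$. Evaluation at $\one$ identifies $\Fun_{\CA^e}(\CA,\CX)$ with $\FZ_\CA(\CX)$. For left $\CA$-modules $\CN,\CN'$, a half-braiding on a functor $\CN\to\CN'$ is the same as a module functor structure, so
\begin{equation}\label{eq:zfun}
\FZ_\CA(\Fun_\bk(\CN,\CN'))=\Fun_\CA(\CN,\CN').
\end{equation}
This remains true if all functors on both sides are module functors for a second, commuting action.

The \emph{Drinfeld center} $\FZ(\CA)=\FZ_\CA(\CA)$ is a braided monoidal category, and its definition makes sense for any monoidal category. In our case it is rigid, and it is finite by \eqref{eq:ew}. Left multiplication identifies it with $\End_{\CA^e}(\CA)$ as a monoidal category. Right multiplication makes $\CA$ an $\CA^e$-$\FZ(\CA)$-bimodule with $\FZ(\CA)^\rev\simeq\End_{\CA^e}(\CA)$.

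A subobject of the unit of $\FZ(\CA)$ is a sum $\bigoplus_{i\in I}e_i$ such that $e_i\CA e_j=0$ whenever exactly one of $i,j$ lies in $I$. So this unit is simple if and only if $\CA$ is indecomposable.

\begin{cor}\label{cor:center}
Let $\CA$ be an indecomposable multi-tensor category, $\CX$ an $\CA$-$\CA$-bimodule and $\CY$ a left $\FZ(\CA)$-module.
\begin{enumerate}
\item The functor $\CA\bt_{\FZ(\CA)}\FZ_\CA(\CX)\to\CX$, $a\bt_{\FZ(\CA)}x\mapsto ax$, is an equivalence of $\CA$-$\CA$-bimodules.
\item The functor $\CY\to\FZ_\CA(\CA\bt_{\FZ(\CA)}\CY)$, $y\mapsto\one\bt_{\FZ(\CA)}y$, is an equivalence. Here the half-braiding with $a$ is the identity of $a\bt_{\FZ(\CA)}y$.
\end{enumerate}
\end{cor}

\begin{proof}
Apply Proposition \ref{prop:morita}(1) and Lemma \ref{lem:proj}, respectively, to the $\CA^e$-$\FZ(\CA)$-bimodule $\CA$.
\end{proof}

\begin{rem}
This correspondence between $\CA$-$\CA$-bimodules and $\FZ(\CA)$-modules appears in \cite{eno2010,green1}. Greenough \cite{green1} also shows that it respects tensor products, a result closely related to Theorem \ref{thm:comp} below. Its classical model is the description of bimodules over an Azumaya algebra \cite{ag}.
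\end{rem}

\subsection{Monoidal bimodules over braided tensor categories}

For a braided category $\CA$, let $\overline\CA$ denote $\CA$ with the inverse braiding. The following terminology is that of \cite{kz}.

\begin{defn}
Let $\CA,\CB$ be braided tensor categories. A \emph{monoidal $\CA$-$\CB$-bimodule} consists of a finite monoidal category $\CX$ and a braided monoidal functor $\phi_\CX:\overline\CA\bt\CB\to\FZ(\CX)$. It is \emph{closed} when $\phi_\CX$ is an equivalence, and \emph{rigid} or \emph{multi-fusion} when $\CX$ is. An \emph{equivalence} of monoidal bimodules is a monoidal equivalence $F:\CX\to\CX'$ with a monoidal isomorphism $F\phi_\CX\simeq\phi_{\CX'}$ that respects half-braidings.

The braiding makes $\CB$ a monoidal $\CB$-$\CB$-bimodule, the identity morphism of $\CB$. We call $\CB$ \emph{nondegenerate} when this bimodule is closed.
\end{defn}

We use the same letters for $a\in\CA$, $b\in\CB$ and their images in $\CX$. The \emph{underlying bimodule} of $\CX$ is given by the products $axb$.

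Let $\CY$ be a monoidal $\CB$-$\CC$-bimodule. In $\CX\bt_\CB\CY$, a letter $b\in\CB$ can be moved through a word by its own half-braiding in $\CX$, the balancing, and its own half-braiding in $\CY$:
$$
xbx'\bt_\CB yy'\simeq xx'b\bt_\CB yy'\simeq xx'\bt_\CB byy'\simeq xx'\bt_\CB yby'.
$$
We call any composite of such moves and their inverses a \emph{slide} of $b$. Objects of $\CA$ slide within $\CX$, and objects of $\CC$ within $\CY$. Since half-braidings are multiplicative, \emph{a slide of one letter is determined by its initial and final positions}.

The composite of $\CX$ and $\CY$ is the category $\CX\bt_\CB\CY$ with the product
$$
(x\bt_\CB y)(x'\bt_\CB y')=xx'\bt_\CB yy',
$$
which is balanced in each factor by slides. It is a monoidal $\CA$-$\CC$-bimodule through the objects $a\bt_\CB\one$ and $\one\bt_\CB c$, whose half-braidings are again slides (see \cite{green2,bjs}).

\begin{exam}\label{exam:end}
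Let $\CM$ be a bimodule over indecomposable multi-tensor categories $\CC,\CD$. Viewing $z\in\FZ(\CC)$ and $w\in\FZ(\CD)$ as bimodule endofunctors of $\CC$ and $\CD$, we obtain bimodule endofunctors of $\CM$,
$$
L_z=z\bt_\CC\Id:m\mapsto zm,\qquad R_w=\Id\bt_\CD w:m\mapsto mw.
$$
They depend monoidally on $z$ and $w$. The bimodule structure of $f\in\End_{\CC|\CD}(\CM)$ supplies half-braidings $L_zf\simeq fL_z$ and $R_wf\simeq fR_w$. This makes $\End_{\CC|\CD}(\CM)$ a monoidal $\FZ(\CC)$-$\FZ(\CD)$-bimodule. For $\CM=\CC=\CD$ it is the identity morphism of $\FZ(\CC)$. More generally, composition with $L_z$ and $R_w$ makes $\Fun_{\CC|\CD}(\CM,\CM')$ a $\FZ(\CC)$-$\FZ(\CD)$-bimodule.
\end{exam}

\section{The center functor}

The characteristic of $k$ is arbitrary until Section \ref{sec:ff}.

\subsection{Functoriality of the center}\label{sec:fun}

\begin{thm}\label{thm:comp}
Let $\CC,\CD,\CE$ be multi-tensor categories with $\CD$ indecomposable. For $\CC$-$\CD$-bimodules $\CM,\CM'$ and $\CD$-$\CE$-bimodules $\CN,\CN'$, there is an equivalence
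$$
\Fun_{\CC|\CD}(\CM,\CM')\bt_{\FZ(\CD)}\Fun_{\CD|\CE}(\CN,\CN')\simeq\Fun_{\CC|\CE}(\CM\bt_\CD\CN,\CM'\bt_\CD\CN').
$$
It is induced by $(f,g)\mapsto f\bt_\CD g$, with the balancing $f(m)z\bt_\CD g(n)\simeq f(m)\bt_\CD zg(n)$.
\end{thm}

\begin{proof}
Let $\CH$ be the $\CD$-$\CD$-bimodule $\Fun_{\CE^\rev}(\CN,\CN')$, so that $\FZ_\CD(\CH)=\Fun_{\CD|\CE}(\CN,\CN')$ by \eqref{eq:zfun}. Regard $\CM'=\CM'\bt_\CD\CD$ as a $(\CC\bt\CD^\rev)$-$\FZ(\CD)$-bimodule. Then
\begin{align*}
\Fun_{\CC|\CD}(\CM,\CM')\bt_{\FZ(\CD)}\FZ_\CD(\CH)
&\simeq\Fun_{\CC|\CD}\big(\CM,\ \CM'\bt_{\FZ(\CD)}\FZ_\CD(\CH)\big)\\
&\simeq\Fun_{\CC|\CD}\big(\CM,\ \CM'\bt_\CD\CH\big)\\
&\simeq\Fun_{\CC|\CD}\big(\CM,\ \Fun_{\CE^\rev}(\CN,\CM'\bt_\CD\CN')\big)\\
&\simeq\Fun_{\CC|\CE}\big(\CM\bt_\CD\CN,\ \CM'\bt_\CD\CN'\big).
\end{align*}
The first and third equivalences are Lemma \ref{lem:proj}. The second is Corollary \ref{cor:center}(1), tensored with $\CM'$ over $\CD$. The fourth is the universal property of $\bt_\CD$. The successive images of $(f,g)$ are
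$$
f(-)\bt_{\FZ(\CD)}g,\qquad f(-)\bt_\CD g,\qquad \big(m\mapsto f(m)\bt_\CD g(-)\big),\qquad f\bt_\CD g.
$$
At each stage the balancing moves $z$ across the displayed tensor sign.
\end{proof}

\begin{thm}\label{thm:functor}
Sending $\CC$ to $\FZ(\CC)$ and ${}_\CC\CM_\CD$ to $\End_{\CC|\CD}(\CM)$ gives a symmetric monoidal functor $\FZ:\mtc\to\bmtc$.
\end{thm}

\begin{proof}
By Section \ref{sec:center} and Example \ref{exam:end}, $\FZ$ takes values in $\bmtc$ and preserves identities.

Take $\CM'=\CM$ and $\CN'=\CN$ in Theorem \ref{thm:comp}. The canonical isomorphism $(f\bt_\CD g)(f'\bt_\CD g')\simeq ff'\bt_\CD gg'$ respects the balancing in each factor, because on both sides $z\in\FZ(\CD)$ passes $f'$, or $g$, by the module structure of that functor. So the equivalence is monoidal. For $z\in\FZ(\CC)$ and $w\in\FZ(\CE)$, it sends $(L_z,R_w)$ to $L_zR_w$. It preserves the half-braidings of these objects, since the $\CC$-module and $\CE$-module structures of $f\bt_\CD g$ are those of $f$ and $g$. Thus $\FZ$ preserves composition.

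Now let $\CM$ be a $\CC$-$\CC'$-bimodule and $\CN$ an $\CE$-$\CE'$-bimodule. View them as a left $\CC\bt\CC'^{\,\rev}$-module and a right $\CE^\rev\bt\CE'$-module. Theorem \ref{thm:comp} with $\CD=\bk$ gives
$$
\End_{\CC|\CC'}(\CM)\bt\End_{\CE|\CE'}(\CN)\simeq\End_{\CC\bt\CE|\CC'\bt\CE'}(\CM\bt\CN).
$$
For identity bimodules this is a braided equivalence $\FZ(\CC)\bt\FZ(\CE)\simeq\FZ(\CC\bt\CE)$. All these equivalences are given by $(f,g)\mapsto f\bt g$. They are therefore compatible with the functors $L_z,R_w$ and with the unit, associativity and symmetry of $\bt$.
\end{proof}

\subsection{A criterion for closed bimodules}\label{sec:closed}

Let $\CA,\CB$ be braided tensor categories and $\CX$ a monoidal $\CA$-$\CB$-bimodule. For $x,x'\in\CX$, the functor $t\mapsto xtx'$ is an endofunctor of the underlying bimodule: the isomorphism $x(atb)x'\simeq a(xtx')b$ slides $a$ and $b$ outwards. We obtain a monoidal functor
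$$
\mu_\CX:\CX^e\to\End_{\CA|\CB}(\CX),\qquad x\bt x'\mapsto(t\mapsto xtx').
$$

\begin{prop}\label{prop:criterion}
A nonzero rigid monoidal $\CA$-$\CB$-bimodule $\CX$ is closed if and only if $\mu_\CX$ is an equivalence.
\end{prop}

\begin{proof}
We have just described commuting actions of $\CX^e$ and $\CA\bt\CB^\rev$ on $\CX$. As plain functors, the two resulting functors
$$
\CX^e\to\End_{\CA\bt\CB^\rev}(\CX),\qquad \CA\bt\CB^\rev\to\End_{\CX^e}(\CX)\simeq\FZ(\CX)
$$
are $\mu_\CX$ and $\phi_\CX$. The category $\CA\bt\CB^\rev$ has a simple unit, so it is indecomposable. Hence, if $\mu_\CX$ is an equivalence, so is $\phi_\CX$ by Proposition \ref{prop:morita}(2). Conversely, if $\phi_\CX$ is an equivalence, then $\FZ(\CX)$ has a simple unit. So $\CX$ and $\CX^e$ are indecomposable, and the same proposition applies with the two actions exchanged.
\end{proof}

In particular, $\CB$ is nondegenerate if and only if $\mu_\CB:\CB^e\to\End_{\CB|\CB}(\CB)=\FZ(\CB)$ is an equivalence. The next proposition needs no rigidity of $\CX$, $\CY$ or $\CP$.

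\begin{prop}\label{prop:mu}
Let $\CX$ be a monoidal $\CA$-$\CB$-bimodule, $\CY$ a monoidal $\CB$-$\CC$-bimodule, and $\CP=\CX\bt_\CB\CY$. If $\mu_\CX$, $\mu_\CB$ and $\mu_\CY$ are equivalences, then so is $\mu_\CP$.
\end{prop}

\begin{proof}
We show that $\mu_\CP$ is the composite of three equivalences
\begin{equation}\label{eq:chain}
\CP^e\simeq\CX^e\bt_{\CB^e}\CY^e\simeq\End_{\CA|\CB}(\CX)\bt_{\FZ(\CB)}\End_{\CB|\CC}(\CY)\simeq\End_{\CA|\CC}(\CP).
\end{equation}
The third is Theorem \ref{thm:comp} for the underlying bimodules of $\CX$ and $\CY$.

For the first, note that $\CX^e\bt_{\CB^e}\CY^e=\CP\bt(\CX^\rev\bt_{\CB^\rev}\CY^\rev)$. The second factor is universal for functors $F$ with a balancing $F(bx,y)\simeq F(x,yb)$. The half-braidings of $b$ convert such balancings bijectively into ordinary ones, $F(xb,y)\simeq F(x,by)$. Multiplicativity in $b$ is preserved, because the crossing of two objects of $\CB$ that arises in $\CX$ is undone in $\CY$, where $\CB$ has the inverse braiding. So the second factor is also $\CP$.

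For the second, put $z=\mu_\CB(b\bt b')\in\FZ(\CB)$. This is the object $bb'$, where $b$ carries the braiding of $\CB$ and $b'$ that of $\overline\CB$. Sliding $b$ in $\CX$ and $b'$ in $\CY$ gives
\begin{align*}
\mu_\CX(b\bt b')(t)&=btb'\simeq tbb'=R_z(t),\\
\mu_\CY(b\bt b')(s)&=bsb'\simeq bb's=L_z(s).
\end{align*}
The upper isomorphism is one of bimodule functors because $\phi_\CX$ is braided: the half-braiding $\beta_{b,-}$ restricts on $\CB$ to the braiding of $\CB$, and $\beta_{b,a}=\beta_{a,b}^{-1}$ for $a\in\CA$. It is monoidal in $b\bt b'$ because $\phi_\CX$ is monoidal. The same reasoning applies to the lower one, with $\phi_\CY$, $b'$, $\overline\CB$ and $\CC$. Hence $\mu_\CX$ and $\mu_\CY$ are module equivalences along the monoidal equivalence $\mu_\CB$, and they induce the second equivalence in \eqref{eq:chain}.

Finally, both $\mu_\CP$ and \eqref{eq:chain} send $(x\bt_\CB y)\bt(x'\bt_\CB y')$ to the functor
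$$
t\bt_\CB s\mapsto xtx'\bt_\CB ysy',
$$
whose balancing in $(t,s)$ and whose $\CA$-$\CC$-bimodule structure are slides. For both, the balancings with respect to $b\bt\one$ and $\one\bt b'$ are the slides
$$
xbtx'\bt_\CB ysy'\simeq xtx'\bt_\CB bysy',\qquad xtb'x'\bt_\CB ysy'\simeq xtx'\bt_\CB ysy'b'.
$$
By the universal property of $\bt_{\CB^e}$, the two functors are isomorphic.
\end{proof}

\begin{rem}
Conditions of Azumaya type are known to characterize invertible objects \cite{bjss} and invertible morphisms \cite{kinnear} in the higher Morita category of braided tensor categories; see also \cite{dhj}. The condition on $\mu_\CX$ is of this kind. Our point is that the target of $\mu_\CX$ is a value of the center functor, so that Theorem \ref{thm:comp} applies to it.
\end{rem}

\subsection{Fullness and faithfulness of the center functor}\label{sec:ff}

From now on, $k$ has characteristic zero. This hypothesis enters only through the following theorem.

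\begin{thm}[{\cite[Section 2]{eno2005}}]\label{thm:eno}
If $\CM$ and $\CN$ are semisimple left modules over a multi-fusion category $\CA$, then $\Fun_\CA(\CM,\CN)$ is semisimple and $\End_\CA(\CM)$ is multi-fusion.
\end{thm}

We first check that $\mfus$ and $\bfus$ are categories.

\begin{prop}\label{prop:compose}
$(1)$ A tensor product of nonzero semisimple modules over an indecomposable multi-fusion category is nonzero and semisimple.

$(2)$ Over nondegenerate braided fusion categories, a composite $\CP=\CX\bt_\CB\CY$ of closed multi-fusion bimodules is a closed multi-fusion bimodule, and $\mu_\CP$ is an equivalence.
\end{prop}

\begin{proof}
(1) Write the modules as ${}_R\CA$ and $\CA_S$. Their tensor product ${}_R\CA_S$ contains the object $RGS$, which is nonzero by Lemma \ref{lem:prime}. Duality gives $\CA_R\simeq({}_R\CA)^\op$, so $\CA_R$ is semisimple. Hence ${}_R\CA_S\simeq\Fun_\CA(\CA_R,\CA_S)$ is semisimple by Theorem \ref{thm:eno}.

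(2) By (1), $\CP$ is nonzero and semisimple. Write $\CP={}_R\CB_S$. Any bimodule $v$ is a quotient of $vS$, so every object of $\CP$ is a direct summand of some $x\bt_\CB y$. The latter has both duals, because $\bt_\CB:\CX\times\CY\to\CP$ is monoidal. Having duals passes to direct summands, so $\CP$ is multi-fusion. By Proposition \ref{prop:criterion}, $\mu_\CX$, $\mu_\CB$ and $\mu_\CY$ are equivalences. So is $\mu_\CP$ by Proposition \ref{prop:mu}, and $\CP$ is closed by Proposition \ref{prop:criterion} again.
\end{proof}

Let $\CC,\CD$ be indecomposable multi-fusion categories. Then so is $\CA=\CC\bt\CD^\rev$, and $\CC$-$\CD$-bimodules are left $\CA$-modules. Inverting half-braidings identifies $\FZ(\CD^\rev)$ with $\overline{\FZ(\CD)}$, so Theorem \ref{thm:functor} gives
\begin{equation}\label{eq:fold}
\overline{\FZ(\CA)}\simeq\overline{\FZ(\CC)}\bt\FZ(\CD).
\end{equation}
Thus monoidal $\FZ(\CC)$-$\FZ(\CD)$-bimodules are the same as monoidal $\FZ(\CA)$-$\bk$-bimodules. Under this identification, $\End_{\CC|\CD}(\CM)=\End_\CA(\CM)$.

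\begin{prop}\label{prop:restrict}
The functor $\FZ$ maps $\mfus$ into $\bfus$.
\end{prop}

\begin{proof}
By \eqref{eq:fold}, for morphisms it suffices to consider a nonzero semisimple left module $\CM$ over an indecomposable multi-fusion category $\CA$. The category $\CE=\End_\CA(\CM)$ is multi-fusion by Theorem \ref{thm:eno}, and $\CA\simeq\End_\CE(\CM)$ by Proposition \ref{prop:morita}(2). Using \eqref{eq:zfun} twice, we find
$$
\FZ(\CA)\simeq\FZ_\CA(\End_\CE(\CM))=\End_{\CA\bt\CE}(\CM)=\FZ_\CE(\End_\CA(\CM))=\FZ(\CE).
$$
This equivalence sends $z$ to $L_z$ with the half-braiding of Example \ref{exam:end}, so it is $\phi_\CE$. Hence $\CE$ is closed. Applied to the identity bimodule of $\CC\in\mfus$, this says that $\FZ(\CC)$ is a nondegenerate braided fusion category.
\end{proof}

\begin{lem}\label{lem:matrix}
Let $\CP$ be a nonzero multi-fusion category such that $\mu_\CP:\CP^e\to\End_\bk(\CP)$ is an equivalence. Then left multiplication on $\CM=\CP e_1$ gives a monoidal equivalence $\CP\simeq\End_\bk(\CM)$.
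\end{lem}

\begin{proof}
The simple endofunctors of a semisimple category are the \emph{matrix units}: they send one simple object to a simple object and kill all the others. If $p,q\in\CP$ are simple, then so is $p\bt q$, and hence $t\mapsto ptq$ is a matrix unit.

For $(p,q)=(e_i,e_j)$ this functor is the projection onto $e_i\CP e_j$. So $e_i\CP e_j$ has exactly one simple object $p_{ij}$. For $(p,q)=(p_{ij},e_1)$ the functor kills every simple object other than $p_{j1}$ and takes values in $e_i\CP e_1$. So $p_{ij}p_{j1}\simeq p_{i1}$. Thus $p_{ij}$ acts on $\CM$ as the matrix unit $p_{j1}\mapsto p_{i1}$. The functor $\CP\to\End_\bk(\CM)$ is therefore bijective on classes of simple objects, and it is an equivalence.
\end{proof}

\begin{thm}\label{thm:ff}
The functor $\FZ:\mfus\to\bfus$ is fully faithful.
\end{thm}

\begin{proof}
Let $\CA$ be an indecomposable multi-fusion category and $\CB=\FZ(\CA)$. By \eqref{eq:fold}, we must show that $\CM\mapsto\End_\CA(\CM)$ is a bijection from classes of nonzero semisimple left $\CA$-modules to classes of closed multi-fusion $\CB$-$\bk$-bimodules.

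\emph{Injectivity.} Suppose that $\CM$ has $n$ simple objects. Corollary \ref{cor:center}(1), \eqref{eq:zfun} and evaluation at the simple objects give equivalences of left $\CA$-modules
$$
\CA\bt_\CB\End_\CA(\CM)\simeq\End_\bk(\CM)\simeq\CM^{\oplus n}.
$$
If $\CM'$ has $n'$ simple objects and the same image as $\CM$, then $\CM^{\oplus n}\simeq\CM'^{\,\oplus n'}$. Counting simple objects gives $n^2=n'^2$, so $n=n'>0$. A semisimple module has a canonical decomposition into indecomposable ones: two simple objects $m,m'$ lie in the same summand when $m'$ occurs in some $am$, and this is an equivalence relation by rigidity. Comparing multiplicities of indecomposable summands gives $\CM\simeq\CM'$.

\emph{Surjectivity.} Let $\CE$ be a closed multi-fusion $\CB$-$\bk$-bimodule. The category $\CA$ is a closed $\bk$-$\CB$-bimodule with $\phi_\CA=\Id$, and $\CB$ is nondegenerate by Proposition \ref{prop:restrict}. Put $\CP=\CA\bt_\CB\CE$. Proposition \ref{prop:compose}(2) and Lemma \ref{lem:matrix} give a monoidal equivalence $\CP\simeq\End_\bk(\CM)$ with $\CM$ nonzero and semisimple. Let $\CA$ act on $\CM$ through $a\mapsto a\bt_\CB\one$. By Corollary \ref{cor:center}(2) and \eqref{eq:zfun}, we have an equivalence
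$$
F:\CE\simeq\FZ_\CA(\CP)\simeq\FZ_\CA(\End_\bk(\CM))=\End_\CA(\CM).
$$
It sends $y$ to the action of $\one\bt_\CB y$, with the module functor structure
\begin{equation}\label{eq:commute}
(\one\bt_\CB y)(a\bt_\CB\one)=a\bt_\CB y=(a\bt_\CB\one)(\one\bt_\CB y).
\end{equation}
In particular, $F$ is monoidal.

For $z\in\CB$, the balancing $\one\bt_\CB z\simeq z\bt_\CB\one$ gives an isomorphism $F(z)\simeq L_z$, monoidal in $z$. By \eqref{eq:commute}, its compatibility with the $\CA$-module structures is the equality of two slides $za\bt_\CB\one\to a\bt_\CB z$. Its compatibility with the half-braidings is the equality of two slides $z\bt_\CB y\to\one\bt_\CB yz$. Both hold, since a slide of $z$ is determined by its initial and final positions. Hence $F$ is an equivalence of monoidal $\CB$-$\bk$-bimodules.
\end{proof}

\begin{rem}
Proposition \ref{prop:restrict} contains the Morita invariance of the center \cite{schauenburg,eo} and the nondegeneracy of the center \cite{mueger}; our argument for it is the one in \cite{eo}. Recovering $\CM$ from the left module $\End_\bk(\CM)\simeq\CM\bt\CM^\op$, as in our proof of injectivity, is also how a module is recovered from its Lagrangian algebra in \cite{eno2010,sy}.
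\end{rem}

\end{document}
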